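\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Thresholds for Separation of Cartoon and Texture]{Sharp Thresholds for the\\ Separation of Cartoon and Texture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An image can be split into a cartoon and a texture by minimizing the $\ell_1$ norm of the curvelet coefficients of one part plus that of the Gabor coefficients of the other. Kutyniok gave sufficient conditions for this method to succeed at fine scales.

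We prove a stronger separation theorem for the same method and show that it is sharp. It determines, for every window size, exactly which $\ell_p$ classes of textures are separated. For small windows the answer is $p\le 2/5$. Textures whose coefficients decay with exponent $2+\delta$ are always separated if and only if $\delta>1$, and a weight in the functional extends this to all $\delta>0$. The main new tool is a localization principle for $\ell_1$ minimizers, by which the errors in different directions add in $\ell_2$. Finally, a single thresholding step separates every texture with summable coefficients, and no subband method can do so for $\ell_p$ with $p>1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A photograph of a patterned object contains two kinds of fine detail: the outline of the object and the pattern on it. Morphological component analysis \cite{SED05} pulls them apart by assigning a frame to each and minimizing the $\ell_1$ norm of the coefficients. Donoho and Kutyniok \cite{DK13} introduced cluster coherence to explain why this works for points and curves. Kutyniok \cite{Kut13} then proved an asymptotic separation theorem for cartoons and textures. Her analysis was extended to simultaneous inpainting by Do, Levie, and Kutyniok \cite{DLK22}, and to more than two components by Do \cite{Do22}.

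All of these results are sufficient conditions. They rest on the same type of estimate, which bounds the $L^2$ error by the total $\ell_1$ mass of the coefficients outside a cluster. We replace it by a sharper estimate that is local in direction. The new estimate also shows when the method fails, and the two sides match.

We write $\jb{x}=(1+|x|^2)^{1/2}$ and use the unitary Fourier transform with kernel $e^{-ix\cdot\xi}$. Constants in $\lesssim$ and $\asymp$ may depend on the windows, on fixed exponents, and on the cartoon when one is involved. They never depend on the scale $j$, the size parameter $s$, or the weight $w$. Numbered references to \cite{Kut13} are to its arXiv version.

\subsection{Model of Cartoon Part}

As in \cite{CD04,Kut13}, a cartoon is a function
\[
\cC=f_0+f_1\cdot 1_{B_\tau}.
\]
Here $f_0,f_1\in C^2(\RR^2)$ have compact support, and $B_\tau$ is the interior of a simple closed regular $C^\infty$ curve $\tau$, parametrized by arclength. We do not impose the condition $|\hat\cC(\xi)|\sim|\xi|^{-3/2}$ of \cite{Kut13}.

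\subsection{Sparsifying Overcomplete Systems}

Let $\hat g\in C^\infty(\RR^2)$ be supported in $[-1,1]^2$ with $\sum_{n\in\ZZ^2}|\hat g(\xi+n)|^2=1$. The Gabor frame $\Phi_2=(g_\nu)$ with size parameter $s>0$ is given by
\[
\hat g_\nu(\xi)=(4\pi s)^{-1}\,\hat g(\xi/s-n)\,e^{-im\cdot\xi/(2s)},\qquad \nu=(m,n)\in\ZZ^2\times\ZZ^2 .
\]

Let $W,V\ge0$ be smooth, supported in $[1/2,2]$ and $[-1,1]$, with $\sum_{q\in\ZZ}W(2^{-q}r)^2=1$ for $r>0$ and $\sum_{\ell\in\ZZ}V(t-\ell)^2=1$. For $q\ge1$ put $N_q=\lceil 2\pi 2^{q/2}\rceil$ and $\theta=2\pi\ell/N_q$, $0\le\ell<N_q$, and let $e_\theta=(\cos\theta,\sin\theta)$. With $\omega$ the polar angle of $\xi$, the curvelet of index $\eta=(q,\ell,k)$, $k\in\ZZ^2$, is given by
\[
\hat\gamma_\eta(\xi)=\frac{2^{-3q/4}}{2\pi}\,W(2^{-q}|\xi|)\,V\Big(\frac{N_q(\omega-\theta)}{2\pi}\Big)e^{-ib_\eta\cdot\xi},
\qquad b_\eta=2^{-q}k_1e_\theta+2^{-q/2}k_2e_\theta^\perp .
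\]
At the coarse scale $q=0$ we use $(2\pi)^{-1}W(\max(|\xi|,1))e^{-ik\cdot\xi}$. Together these form the curvelet frame $\Phi_1=(\gamma_\eta)$.

A \emph{block} $Q$ consists of all elements of one frame that share a frequency window. We write $\Sigma_Q$ for the support of this window and $\Gamma_Q$ for the lattice of positions. Each $\Sigma_Q$ fits into a period rectangle of the exponentials $e^{ib\cdot\xi}$, $b\in\Gamma_Q$. Hence both systems are Parseval frames \cite{DGM86}. We denote the analysis operators by $\Phi_1^*$ and $\Phi_2^*$.

These are the systems of \cite{Kut13}, with the normalization and the angular sampling fixed so that they are exactly Parseval. We omit the requirement $|g(x)|\sim e^{-|x|}$ made there, since it is incompatible with compact frequency support.

\subsection{Model of Texture Part}

A texture is a function
\[
\cT_s=\sum_{m,n\in\ZZ^2}d_{m,n}\,g_{m,n},
\]
where $d\in\ell_1$ unless stated otherwise.

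\subsection{Frequency Matching}

Throughout, $\lambda=2^j$ with $j\ge1$, and $F_j$ is the Fourier multiplier with symbol $W(|\xi|/\lambda)$. At scale $j$ we observe
\[
f_j=\cC_j+\cT_j,\qquad \cC_j=F_j\cC,\quad \cT_j=F_j\cT_s,
\]
where $s=s_j$ may vary with $j$. We always assume $0<s\le2\lambda$. The energy matching condition of \cite{Kut13}, which balances $\norm{\cT_j}_2$ against $\norm{\cC_j}_2$, forces this inequality. We do not need energy matching otherwise.

We say that estimates $C_j$ and $T_j=f_j-C_j$ achieve \emph{separation} if
\[
E_j:=\norm{C_j-\cC_j}_2=\norm{T_j-\cT_j}_2=o(2^{-j/2}),\qquad j\to\infty .
\]
Unless $f_1$ vanishes on all of $\tau$, we have $\norm{\cC_j}_2\asymp2^{-j/2}$ by Lemma \ref{lem:energy}. Separation then means that $E_j/\norm{\cC_j}_2\to0$, and for matched energies it is the notion used in \cite{Kut13}.

\subsection{Separation via $\ell_1$ Minimization}

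For a weight $w>0$ and data $f\in L^2$ consider
\[
(\mathrm{Sep}_w)\qquad \min\ \norm{\Phi_1^*S_1}_1+w\norm{\Phi_2^*S_2}_1\quad\text{subject to}\quad S_1+S_2=f,\quad S_1,S_2\in L^2 .
\]
The problem studied in \cite{Kut13} is $(\mathrm{Sep}_1)$. Parameters that trade off the two terms are standard in demixing; see, e.g., \cite{MT14}. If the infimum is finite, it is attained by weak compactness. Our statements hold for every minimizer.

\begin{definition}[\cite{DK13}]
The \emph{cluster coherences} of a set $\cS_1$ of curvelet indices and a set $\cS_2$ of Gabor indices are
\[
\mu_c(\cS_1)=\sup_\nu\sum_{\eta\in\cS_1}|\ip{\gamma_\eta}{g_\nu}|,\qquad
\mu_c(\cS_2)=\sup_\eta\sum_{\nu\in\cS_2}|\ip{\gamma_\eta}{g_\nu}| .
\]
\end{definition}

Our results are expressed through
\[
K=\max(\lambda^{1/4},\lambda^{3/4}/s),\qquad \sigma=\max(s,\lambda^{1/2}),\qquad J=\lceil\lambda/\sigma\rceil .
\]
Cut the annulus $\{\lambda/2\le|\xi|\le2\lambda\}$ into $J$ congruent sectors $\Omega_1,\dots,\Omega_J$. A block $Q$ and its indices are called \emph{active} if $\Sigma_Q$ meets the annulus. Assign each active block to one of the sectors that $\Sigma_Q$ meets. For a sequence $x$ supported on active indices put
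\[
\norm{x}_{1,2}=\Big(\sum_{\iota=1}^J\Big(\sum_{\alpha\text{ assigned to }\Omega_\iota}|x_\alpha|\Big)^2\Big)^{1/2}\le\norm{x}_1 .
\]

\begin{proposition}\label{prop:local}
Let $c_0=1/3200$. Let $u,v\in L^2$ have spectrum in the annulus, with $\Phi_1^*u,\Phi_2^*v\in\ell_1$. Suppose that $\mu_c(\cS_1)\le c_0w$ and $\mu_c(\cS_2)\le c_0/w$. If $(S_1^\star,S_2^\star)$ solves $(\mathrm{Sep}_w)$ for $f=u+v$, then
\[
\norm{S_1^\star-u}_2\lesssim (Kw)^{-1/2}\big(\norm{1_{\cS_1^c}\Phi_1^*u}_{1,2}+w\norm{1_{\cS_2^c}\Phi_2^*v}_{1,2}\big).
\]
The constant depends only on the windows.
\end{proposition}

The corresponding estimate in \cite{DK13,Kut13} has $w=1$, the full $\ell_1$ norms on the right, and no factor $K^{-1/2}$.

\subsection{Asymptotic Separation Results}

In this subsection $(C_j,T_j)$ is a solution of $(\mathrm{Sep}_w)$ for $f=f_j$. The cartoon $\cC$ and a number $\eps\in(0,1/4]$ are fixed, and a weight is called \emph{admissible} if
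\[
\lambda^{-1/4+\eps}\le w\le1 .
\]
Note that then $Kw\ge\lambda^\eps$. Our main result is the following.

\begin{theorem}\label{theo:main}
Let $j\ge j_0(\cC,\eps)$, let $w$ be admissible, and let $\cS$ be any set of Gabor indices with $\mu_c(\cS)\le c_0/w$. Then
\[
E_j\lesssim (Kw)^{-1/2}\,2^{-3j/4}+(K/w)^{-1/2}\,\norm{1_{\cS^c}\Phi_2^*\cT_j}_{1,2}.
\]
The hypothesis on $\cS$ holds whenever $\cS$ consists of active indices, at most $c_1K/w$ from each sector. Here $c_1>0$ depends only on the windows.
\end{theorem}

The hypotheses of \cite[Thm.~1.1]{Kut13} serve to produce a cluster with $\mu_c(\cS)\to0$ and $\norm{1_{\cS^c}\Phi_2^*\cT_j}_1=o(2^{-j/2})$. For $w=1$, Theorem \ref{theo:main} tolerates a tail that is larger by the factor $K^{1/2}\ge2^{j/8}$. It also measures the tail in a norm that can be smaller by a further factor $J^{1/2}$. The next two theorems show that neither gain can be improved.

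\begin{theorem}\label{theo:lp}
Let $0<p\le1$.
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that for large $j$, all $s\le\lambda$, all admissible $w$, and all $D>0$,
\[
cD(K/w)^{\frac12-\frac1p}-C2^{-3j/4}\ \le\ \sup_{\norm{d}_p\le D}E_j\ \le\ CD(K/w)^{\frac12-\frac1p}+C2^{-3j/4}.
\]
\item[(ii)] Let $s_j=o(2^j)$, let $w_j$ be admissible, and let $K_j$ be the value of $K$ at scale $j$. Separation holds for every $d\in\ell_p$ if and only if
\[
\liminf_{j\to\infty}\,2^{-j/2}(K_j/w_j)^{\frac1p-\frac12}>0 .
\]
\end{enumerate}
In particular, if $2^{j/2}\le s_j=o(2^j)$, then $(\mathrm{Sep}_1)$ separates all $d\in\ell_p$ if and only if $p\le2/5$.
\end{theorem}

We turn to the model example of \cite{Kut13}, in which $|d_{m,n}|\asymp\jb{m}^{-2-\delta}\jb{n}^{-2-\delta}$. Energy matching then gives $s_j\asymp2^{\frac{1+2\delta}{2+2\delta}j}$.

\begin{theorem}\label{theo:power}
Let $\delta>0$, $\beta\ge0$, and $c>0$. Put
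\[
s_j=c\,2^{\frac{1+2\delta}{2+2\delta}j},\qquad w_j=2^{-\beta j},\qquad \beta_\delta=\frac{1-\delta}{4(1+\delta)} .
\]
\begin{enumerate}
\item[(i)] If $\beta_\delta<\beta<1/4$, then every $d$ with $|d_{m,n}|\lesssim\jb{m}^{-2-\delta}\jb{n}^{-2-\delta}$ is separated, and
\[
2^{j/2}E_j=O\big(2^{-(3/8-\beta/2)j}+2^{-(1+\delta)(\beta-\beta_\delta)j/2}\big).
\]
\item[(ii)] If $\beta<\beta_\delta$, there is a sequence $d_{m,n}\asymp\jb{m}^{-2-\delta}\jb{n}^{-2-\delta}$ with $\norm{\cT_j}_2\asymp2^{-j/2}$ and $\norm{T_j}_2=o(2^{-j/2})$. So the entire texture is mistaken for cartoon. If $\beta=\beta_\delta$ and $c$ is small, separation fails for the same $d$.
\item[(iii)] If $\beta>1/4$, then $C_j=0$ for all $d\in\ell_1$ and all large $j$.
\end{enumerate}
\end{theorem}

Thus $(\mathrm{Sep}_1)$ separates all textures of this example if and only if $\delta>1$, and its relative error is then $O(2^{-j\min(3,\delta-1)/8})$. For every $\delta>0$ a suitable weight gives separation.

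Sufficiency of $\delta>1$ for $w=1$, without a rate, is stated in \cite[Cor.~1.1]{Kut13}. The argument there counts the lattice points of a thin frequency region by its area, which tends to zero. That region contains about $2^j/s_j$ lattice points on its axis, so hypothesis (i) of \cite[Thm.~1.1]{Kut13} is not met. We therefore do not rely on this corollary.

\subsection{Interpretation}

The thresholds have a simple heuristic explanation. A curvelet of scale $j$ spreads over about $K^2$ Gabor elements. Between these two shapes lie wave packets that need $N$ Gabor elements or $K^2/N$ curvelets. The two representations are equally expensive at $N=K/w$, and longer Gabor expansions are handed to the cartoon. In Theorem \ref{theo:power} each sector holds about $2^j/s_j$ significant Gabor coefficients, and comparing this number with $K/w$ gives $\beta_\delta$.

The threshold $K$ is an instance of the square-root bottleneck for pairs of bases \cite{DH01,EB02,FN03}. The factor $K^{-1/2}$ comes from the $\ell_1$ uncertainty inequality used in \cite{EB02}; see \cite{SB14} for related error bounds. The new point is that sectors can be treated separately, although a minimizer need not be band-limited and all sectors communicate through the coarse scales. Our proof of this imitates the weighted energy estimates of elliptic theory \cite{Agm82}.

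\subsection{Extensions}

One would like to separate \emph{every} texture with $d\in\ell_1$. By Theorem \ref{theo:lp}, $(\mathrm{Sep}_w)$ cannot do this for $2^{j/2}\le s_j=o(2^j)$ and admissible weights. Soft thresholding can. Put $\mathrm{soft}_\Theta(z)=z\,(1-\Theta/|z|)_+$.

\begin{theorem}\label{theo:soft}
Let $\cC$ be a cartoon.
\begin{enumerate}
\item[(i)] There is $c_\cC$ such that for every fixed $c\ge c_\cC$, every sequence $0<s_j\le2^{j+1}$, and every $d\in\ell_1$, separation is achieved by
\[
T_j=\sum_\nu\mathrm{soft}_{c2^{-j}}(\ip{f_j}{g_\nu})\,g_\nu,\qquad C_j=f_j-T_j .
\]
\item[(ii)] Let $1<p\le2$ and $2^{j/2}\le s_j=o(2^j)$. There is $d\in\ell_p$ with $\cT_j=\cC_j$ for infinitely many $j$. Hence, if $f_1\not\equiv0$ on $\tau$, no method based on $f_j$ separates both the pair $(\cC,0)$ and the pair $(0,\cT_s)$.
\end{enumerate}
\end{theorem}

Part (i) uses the deterministic shrinkage argument of \cite{Don95}. Thresholding for points and curves is analyzed in \cite{Kut14}, and \cite{Kut13} mentions a thresholding analogue of its main theorem without proof.

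Some questions remain open. Our necessary conditions concern classes of textures, and we do not characterize the individual textures that $(\mathrm{Sep}_w)$ separates. We do not claim that the rates in Theorem \ref{theo:power}(i) are optimal, and we do not treat $\beta=1/4$. Lemma \ref{lem:ray} uses the radial sampling density of the curvelets above, so it has to be rechecked for other frames.

\section{Relative Sparsity}

We call $\phi$ an \emph{$r_1\times r_2$ bump with axis $e$} if two conditions hold. It is supported in a rectangle with sides $O(r_1)$ along $e$ and $O(r_2)$ along $e^\perp$, and $|\partial_e^{k_1}\partial_{e^\perp}^{k_2}\phi|\lesssim_k r_1^{-k_1}r_2^{-k_2}$ for all $k$. Integration by parts gives, for every $N$,
\begin{equation}\label{eq:bump}
\Big|\int\phi(\xi)e^{ix\cdot\xi}d\xi\Big|\lesssim r_1r_2\,\jb{r_1\,x\cdot e}^{-N}\jb{r_2\,x\cdot e^\perp}^{-N}.
\end{equation}
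A product of bumps with a common axis is a bump with the smaller side lengths. If $r_1=r_2$, the axis is arbitrary. A curvelet window is $2^{-3q/4}$ times a $2^q\times2^{q/2}$ bump, a Gabor window is $s^{-1}$ times an $s\times s$ bump, and $W(|\xi|/\lambda)$ is a $\lambda\times\lambda$ bump.

\subsection{Cartoon}

The next lemma is a variant of the edge estimates in \cite{CD04,DK13}. We include a direct proof. Let $\cP$ be a set of $\asymp\lambda^{1/2}$ equally spaced parameters of $\tau$, and let $H=\lambda^{\eps/6}$.

\begin{lemma}\label{lem:cartoon}
For large $j$ there are sets $\cS_{1,t}$, $t\in\cP$, each consisting of $O(H^3)$ active curvelet indices $\eta$ with $|b_\eta-\tau(t)|\le2H\lambda^{-1/2}$, such that their union $\cS_1$ satisfies
\[
\norm{1_{\cS_1^c}\Phi_1^*\cC_j}_1\lesssim\lambda^{-3/4}.
\]
Moreover, $\norm{\Phi_1^*\cC_j}_1\lesssim\lambda^{-1/4}$.
\end{lemma}

\begin{proof}
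Let $\eta$ be active, with direction $e$. Define $\gamma_\eta^{(r)}$ by $\hat\gamma_\eta^{(r)}=(\lambda/(i\xi\cdot e))^rW(|\xi|/\lambda)\hat\gamma_\eta$. Then
\[
\gamma_\eta^{(r)}(x)=\lambda^{3/4}\varphi_r(X,Y),\qquad X=\lambda(x-b_\eta)\cdot e,\quad Y=\lambda^{1/2}(x-b_\eta)\cdot e^\perp .
\]
Here $\partial_X\varphi_{r+1}=\varphi_r$, and each $\varphi_r$ lies in a bounded subset of the Schwartz class that is independent of $\eta$ and $j$. There are $O(\lambda^{1/2})$ active blocks, so
\begin{equation}\label{eq:pointwise}
\sup_x\sum_\eta|\gamma_\eta^{(r)}(x)|\lesssim\lambda^{5/4}.
\end{equation}

Let $\mathbf n$ be the outer normal of $B_\tau$. Two applications of the divergence theorem give
\[
\ip{\cC_j}{\gamma_\eta}=\ip{\cC}{\gamma_\eta^{(0)}}
=\lambda^{-1}\int f_1(\tau(t'))\,(\mathbf n(t')\cdot e)\,\overline{\gamma_\eta^{(1)}(\tau(t'))}\,dt'+O\Big(\lambda^{-2}\int|\gamma_\eta^{(2)}|\,d\mathfrak m\Big),
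\]
where $\mathfrak m$ is a finite measure depending only on $\cC$. By \eqref{eq:pointwise} the remainders sum to $O(\lambda^{-3/4})$. Next, mollify $f_1\circ\tau$ with an even kernel at scale $\lambda^{-1/2}$. This changes it by $O(\lambda^{-1})$, which by \eqref{eq:pointwise} costs another $O(\lambda^{-3/4})$.

Now insert a smooth partition of unity at scale $\lambda^{-1/2}$ centered at the points $t\in\cP$, and substitute $t'=t+\lambda^{-1/2}z$. The main term becomes $\sum_{t\in\cP}I_{t,\eta}$ with
\[
I_{t,\eta}=\lambda^{-3/4}\int A(z)\,\overline{\varphi_1(X(z),Y(z))}\,dz .
\]
The amplitude $A$ has uniformly bounded support and uniformly bounded derivatives of each order. Put $Z=\lambda^{1/2}\tau'(t)\cdot e$. Then $X'=Z+O(1)$, and all higher derivatives of $X$ and all derivatives of $Y$ are $O(1)$. If $|Z|$ is large, we integrate by parts repeatedly, using
\[
(\partial_Y^k\varphi_r)(X,Y)=\frac1{X'}\Big(\frac{d}{dz}\big[(\partial_Y^k\varphi_{r+1})(X,Y)\big]-Y'\,(\partial_Y^{k+1}\varphi_{r+1})(X,Y)\Big).
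\]
Each step gains a factor $|Z|^{-1}$. Since $X(z)=X(0)+O(\jb{Z})$ and $Y(z)=Y(0)+O(1)$, we obtain for all $Z$ and every $N$
\[
|I_{t,\eta}|\lesssim\lambda^{-3/4}H_{t,\eta}^{-N},\qquad H_{t,\eta}=1+|Z|+|X(0)|+|Y(0)| .
\]

For fixed $t$ and $L\ge1$, the condition $H_{t,\eta}\le L$ allows $O(L)$ blocks and $O(L^2)$ positions in each. Hence $\sum_\eta|I_{t,\eta}|\lesssim\lambda^{-3/4}$, which gives the second claim. For the first, let $\cS_{1,t}=\{\eta:H_{t,\eta}\le H\}$. The remaining terms sum to $O(\lambda^{-1/4}H^{3-N})$, which is $O(\lambda^{-3/4})$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:energy}
We have $\norm{\Phi_2^*\cC_j}_\infty\lesssim\lambda^{-1}$ and $\norm{\cC_j}_2\lesssim\lambda^{-1/2}$. If $f_1\not\equiv0$ on $\tau$, then $\norm{\cC_j}_2\gtrsim\lambda^{-1/2}$ for large $j$.
\end{lemma}

\begin{proof}
Write $F_jg_\nu=\lambda^{-1}\operatorname{div}G$ with $\hat G=-i\lambda\xi|\xi|^{-2}W(|\xi|/\lambda)\hat g_\nu$. Since $s\le2\lambda$, \eqref{eq:bump} gives $|G(x)|\lesssim s\jb{sx-m/2}^{-3}$. The measure $|\nabla\cC|$ gives mass $O(r)$ to every disc of radius $r$. Hence $|\ip{\cC_j}{g_\nu}|\le\lambda^{-1}\int|G|\,d|\nabla\cC|\lesssim\lambda^{-1}$.

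As $\cC$ is bounded and of bounded variation, $\norm{\cC_j}_2^2\le\norm{\cC_j}_{L^\infty}\norm{\cC_j}_{L^1}\lesssim\lambda^{-1}$. Finally, $\cC_j(\tau(t)+y\mathbf n(t)/\lambda)$ converges to $f_1(\tau(t))\Upsilon(y)$, where $\Upsilon\not\equiv0$ is the step function $1_{y<0}$ filtered by $W(|\cdot|)$. Fatou's lemma in tubular coordinates gives $\liminf\lambda\norm{\cC_j}_2^2>0$.
\end{proof}

\subsection{Texture}

\begin{lemma}\label{lem:texture}
For each $N$ there is $C_N$, independent of $j$ and $s$, such that
\[
|\ip{\cT_j}{g_{m,n}}|\le\tilde d_{m,n}:=C_N\sum_{|n'-n|_\infty\le1}\ \sum_{m'}\jb{m-m'}^{-N}|d_{m',n'}| .
\]
For $0<p\le\infty$ and $N$ large, $\norm{\tilde d}_p\lesssim\norm{d}_p$.
\end{lemma}

\begin{proof}
The function $W(|\xi|/\lambda)\hat g(\xi/s-n')\overline{\hat g(\xi/s-n)}$ is an $s\times s$ bump, and it vanishes unless $|n-n'|_\infty\le1$. Apply \eqref{eq:bump}. The last claim follows from Young's inequality, or from subadditivity of $|\cdot|^p$ if $p<1$.
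\end{proof}

\section{Cluster Coherence}

\subsection{Interaction of Gabor Elements and Curvelets}

The following lemma extends \cite[Lem.~3.1]{Kut13} from curvelets to general wave packets.

\begin{lemma}\label{lem:interaction}
Let $\hat f(\xi)=e^{-ix_0\cdot\xi}\phi(\xi)$, where $\phi$ is an $r_1\times r_2$ bump with axis $e$. Put $r_k'=\min(r_k,s)$.
\begin{enumerate}
\item[(i)] With $x=x_0-m/(2s)$, we have $|\ip{f}{g_{m,n}}|\lesssim s^{-1}r_1'r_2'\,\jb{r_1'\,x\cdot e}^{-N}\jb{r_2'\,x\cdot e^\perp}^{-N}$.
\item[(ii)] For $0<p\le1$, we have $\norm{\Phi_2^*f}_p\lesssim(r_1r_2)^{1/2}\big(r_1r_2s^2/(r_1'r_2')^2\big)^{1/p-1/2}$.
\item[(iii)] If $Q$ is a curvelet block with direction $e$ and $2^q\asymp\lambda$, then $\sum_{\eta\in Q}|\ip{f}{\gamma_\eta}|\lesssim\lambda^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:bump} applied to the product of $\phi$ and the Gabor window. Only $O(r_1r_2/(r_1'r_2'))$ values of $n$ contribute. For each of them, the $p$-th powers of the decay factors sum over $m$ to $O(s^2/(r_1'r_2'))$. This gives (ii).

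In (iii), the product of $\phi$ and the window is $\lambda^{-3/4}$ times a $\rho_1\times\rho_2$ bump with $\rho_1\le\lambda$ and $\rho_2\le\lambda^{1/2}$. Summing \eqref{eq:bump} over $\Gamma_Q$ gives $\lambda^{-3/4}\rho_1\rho_2\cdot\lambda^{3/2}/(\rho_1\rho_2)$.
\end{proof}

For a curvelet of any scale $q$ this yields
\begin{equation}\label{eq:coh}
|\ip{\gamma_\eta}{g_\nu}|\lesssim2^{-3q/4}s^{-1}\min(s,2^q)\min(s,2^{q/2}).
\end{equation}
If $|q-j|\le3$, then with $\varsigma=\min(s,\lambda^{1/2})=\lambda^{3/4}/K$ it yields
\begin{equation}\label{eq:cohband}
|\ip{\gamma_\eta}{g_{m,n}}|\lesssim K^{-1}\jb{\varsigma(b_\eta-\tfrac m{2s})}^{-2},\qquad \norm{\Phi_2^*\gamma_\eta}_1\lesssim K .
\end{equation}

\subsection{Cluster of Curvelets}

\begin{lemma}\label{lem:mu1}
The set $\cS_1$ of Lemma \ref{lem:cartoon} satisfies $\mu_c(\cS_1)\lesssim\lambda^{-1/4+5\eps/6}$. In particular, $\mu_c(\cS_1)\le c_0w$ for large $j$ and all admissible $w$.
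\end{lemma}

\begin{proof}
A disc of radius $r\ge\lambda^{-1/2}$ contains $O(r\lambda^{1/2})$ of the points $\tau(t)$, $t\in\cP$. Hence, by \eqref{eq:cohband},
\[
\sum_{\eta\in\cS_1}|\ip{\gamma_\eta}{g_{m,n}}|\lesssim\frac{H^5}{K}\sum_{t\in\cP}\jb{\varsigma(\tau(t)-\tfrac m{2s})}^{-2}\lesssim\frac{H^5\lambda^{1/2}}{K\varsigma}=H^5\lambda^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Cluster of Gabor Elements}

\begin{lemma}\label{lem:mu2}
If $\cS$ consists of active Gabor indices, at most $N$ from each sector, then $\mu_c(\cS)\lesssim N/K$. If $s\le\lambda/100$, the set of all active Gabor indices has cluster coherence $O(K)$.
\end{lemma}

\begin{proof}
Let $s\le\lambda/100$. Active Gabor windows then lie in $\{\lambda/4\le|\xi|\le4\lambda\}$, so only curvelets with $|q-j|\le3$ interact with them. Each such curvelet overlaps Gabor windows assigned to $O(1)$ sectors. Both claims now follow from \eqref{eq:cohband}.

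If $s>\lambda/100$, then $J\le100$, and \eqref{eq:coh} bounds all inner products by $O(s^{-1/4})=O(1/K)$.
\end{proof}

\section{Localization}

We will compare a minimizer with the competitor obtained by removing part of its error through a Fourier multiplier. The following property makes the comparison useful.

\begin{definition}
A function $\chi:\RR^2\to(0,1]$ is \emph{dominant} if for every block $Q$ of either frame there are $a_Q>0$ and $(c_b)_{b\in\Gamma_Q}$ such that
\[
\chi(\xi)=a_Q+\sum_{b\in\Gamma_Q}c_be^{ib\cdot\xi}\quad\text{on }\Sigma_Q,\qquad\sum_b|c_b|\le\tfrac{19}{20}a_Q .
\]
We write $a_\eta=a_Q$ or $a_\nu=a_Q$ for the indices in $Q$.
\end{definition}

For such a function,
\begin{equation}\label{eq:levels}
\tfrac1{20}a_Q\le\chi\le\tfrac{39}{20}a_Q\quad\text{on }\Sigma_Q .
\end{equation}
So $a_Q\le20$, and $a_Q\le39a_{Q'}$ whenever $\Sigma_Q$ and $\Sigma_{Q'}$ intersect.

\subsection{A Weighted Optimality Inequality}

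In the setting of Proposition \ref{prop:local} let $h=S_1^\star-u$, so that $S_2^\star=v-h$. We write $h_\eta=\ip{h}{\gamma_\eta}$ and $h_\nu=\ip{h}{g_\nu}$, and likewise $u_\eta$ and $v_\nu$. All these sequences are summable, because the minimum is finite.

\begin{lemma}\label{lem:weighted}
If $\chi$ is dominant, then
\[
\cN:=\sum_\eta a_\eta|h_\eta|+w\sum_\nu a_\nu|h_\nu|\le80\Big(\sum_{\eta\notin\cS_1}a_\eta|u_\eta|+w\sum_{\nu\notin\cS_2}a_\nu|v_\nu|\Big).
\]
\end{lemma}

\begin{proof}
Let $t=1/20$ and replace $h$ by $h-t\chi(D)h$, where $\chi(D)$ is the multiplier with symbol $\chi$. On the coefficients $h_Q$ of a block, $\chi(D)$ acts as $a_Q$ times the identity plus a convolution of $\ell_1$ norm at most $\frac{19}{20}a_Q$. For a curvelet block we have
\[
u_Q+h_Q-ta_Qh_Q=(1-ta_Q)(u_Q+h_Q)+ta_Qu_Q,\qquad ta_Q\le1 .
\]
Hence the cost of this block decreases by at least
\[
ta_Q\big(\norm{u_Q+h_Q}_1-\norm{u_Q}_1-\tfrac{19}{20}\norm{h_Q}_1\big).
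\]
The same holds for Gabor blocks, with $(v,-h)$ in place of $(u,h)$ and with the factor $w$. By minimality, the sum of these quantities is not positive. Since $|x+y|-|x|\ge|y|-2\min(|x|,|y|)$, we obtain
\begin{equation}\label{eq:cacc}
\tfrac1{20}\cN\le2\sum_\eta a_\eta\min(|u_\eta|,|h_\eta|)+2w\sum_\nu a_\nu\min(|v_\nu|,|h_\nu|).
\end{equation}

Inside the clusters we argue as in \cite{DK13}. From $h_\eta=\sum_\nu h_\nu\ip{g_\nu}{\gamma_\eta}$ and \eqref{eq:levels},
\[
\sum_{\eta\in\cS_1}a_\eta|h_\eta|\le39\,\mu_c(\cS_1)\sum_\nu a_\nu|h_\nu|,\qquad
\sum_{\nu\in\cS_2}a_\nu|h_\nu|\le39\,\mu_c(\cS_2)\sum_\eta a_\eta|h_\eta| .
\]
The clusters therefore contribute at most $78c_0\cN\le\cN/40$ to the right side of \eqref{eq:cacc}. Absorbing this term proves the lemma.
\end{proof}

\subsection{Construction of Dominant Multipliers}

Slowly varying multipliers are dominant, but they decay too weakly from one scale to the next. We need decay of order $|\xi|^{-\kappa}$ with $\kappa>1$. The next lemma shows that the curvelet frame leaves room for this.

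\begin{lemma}\label{lem:ray}
There are $\kappa>1$ and $y_0\in(1/3,1/2)$ with the following property. If $\psi\in C^1[y_0,2]$ is positive and $-\kappa\le y\psi'(y)/\psi(y)\le0$, then
\[
\psi(y)=a+\sum_{k\ne0}c_ke^{iky}\ \text{ on }[y_0,2],\qquad a\ge\tfrac12\psi(y_0),\qquad\sum_{k\ne0}|c_k|\le\tfrac9{10}a .
\]
\end{lemma}

\begin{proof}
Normalize $\psi(y_0)=1$. Then $\psi(y)\ge(y_0/y)^\kappa$, and consequently $0\le-\psi'\le(\kappa/y_0)\psi^{1+1/\kappa}$. Put $z=\psi(2)$, $z_0=(y_0/2)^\kappa$, and $L=2\pi-2+y_0$, so that $z_0\le z\le1$. Extend $\psi$ to a continuous $2\pi$-periodic function by
\[
\psi(2+Lx)=z+(1-z)x+3x(1-x),\qquad0\le x\le1 .
\]
Let $a$ be its mean and $c_k$ its other Fourier coefficients. Integration over a period gives
\begin{align*}
2\pi a&\ge\int_{y_0}^2(y_0/y)^\kappa dy+L\Big(1+\frac{z_0}2\Big),\\
\int|\psi'|^2&\le\frac\kappa{y_0}\int_{z_0}^1x^{1+1/\kappa}dx+\frac{(1-z_0)^2+3}{L}.
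\end{align*}
By Cauchy--Schwarz and Parseval, $\sum_{k\ne0}|c_k|\le(\frac\pi6\int|\psi'|^2)^{1/2}$.

At $\kappa=1$, $y_0=1/2$ the two right sides equal $\ln2+\frac98L=6.074\ldots$ and $\frac{21}{32}+\frac{57}{16L}=1.401\ldots$. This gives $a>0.96$ and $\sum|c_k|<0.86<0.9\cdot0.96$. The right sides are continuous in $(\kappa,y_0)$ and do not involve $\psi$. So these inequalities persist for $\kappa$ slightly above $1$ and $y_0$ slightly below $1/2$.
\end{proof}

We fix $\kappa$ and $y_0$. For a unit vector $e$ and $\max(1,s/2)\le\Lambda\le\lambda$ define
\[
\chi_{\Lambda,e}(\xi)=\left(\frac{1+|\xi|^2/(M\lambda)^2}{1+|\xi|^2/(M\Lambda)^2+(\xi\cdot e^\perp)^2/(M\sigma)^2}\right)^{\kappa/2}.
\]

\begin{lemma}\label{lem:dominant}
If $M$ is a sufficiently large absolute constant, every $\chi=\chi_{\Lambda,e}$ is dominant.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $M$. Numerator and denominator both have the form $P(\xi)=1+|A\xi|^2$ with $A$ linear. For $\zeta\in\RR^2$ let $|\zeta|_\xi$ be the larger of the two values of $|A\zeta|/P(\xi)^{1/2}$. The chain rule gives
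\begin{equation}\label{eq:symbol}
|\partial_{\zeta_1}\cdots\partial_{\zeta_k}\chi(\xi)|\lesssim_k\chi(\xi)\,|\zeta_1|_\xi\cdots|\zeta_k|_\xi .
\end{equation}
This norm satisfies
\begin{equation}\label{eq:metric}
|\xi|_\xi\le1,\qquad|\zeta|_\xi\le\frac{2|\zeta|}{M\max(1,s/2)},\qquad|\zeta|_\xi\le\frac{|\zeta|}{|\xi|}+\frac{|\zeta|}{(M|\xi|)^{1/2}} .
\end{equation}
For the last bound, use $\sigma\ge\lambda^{1/2}$ together with $P^{1/2}\ge\max(1,|\xi|/(M\Lambda))\ge(|\xi|/(M\lambda))^{1/2}$ for the denominator.

On a Gabor block we use coordinates $\xi=s(n+y)$. On a curvelet block we use $\xi=y_1\zeta_1+y_2\zeta_2$ with $\zeta_1=2^qe_\theta$ and $\zeta_2=2^{q/2}e_\theta^\perp$. In both cases $\Sigma_Q$ lies in $[-2,2]^2$. The exponentials of $\Gamma_Q$ become, up to unimodular factors, the Fourier basis of period $4\pi$ or $2\pi$, respectively. We use the following standard fact. Let $E$ be smooth on a fixed rectangle with sides shorter than the period. Then on a fixed smaller rectangle, $E$ has a Fourier expansion with coefficient sum $O(\norm{E}_{C^2})$. To see this, multiply by a cutoff and periodize.

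\emph{Case of a Gabor block, or of a curvelet block with $2^q\le M^{1/2}$.} By the second bound in \eqref{eq:metric}, the coordinate vectors have norm $O(M^{-1/2})$. Let $a_Q$ be the value of $\chi$ at $y=0$. By \eqref{eq:symbol}, $\chi=a_Q(1+E)$ on $[-3,3]^2$ with $\norm{E}_{C^2}\lesssim M^{-1/2}$. This suffices for large $M$.

\emph{Case of a curvelet block with $2^q>M^{1/2}$.} For large $M$, $\Sigma_Q$ lies in $[y_0,2]\times[-2,2]$. On $[1/4,3]\times[-3,3]$ the third bound in \eqref{eq:metric} gives $|\zeta_2|_\xi\lesssim M^{-1/4}$. The first bound, with $y_1\zeta_1=\xi-y_2\zeta_2$, then gives $|\zeta_1|_\xi\lesssim1$. Let $\psi(y_1)$ be the restriction of $\chi$ to $y_2=0$. By \eqref{eq:symbol},
\[
\chi=\psi(y_1)+E(y),\qquad\norm{E}_{C^2}\lesssim M^{-1/4}\psi(y_0).
\]
Now $\psi(y)=((1+\alpha y^2)/(1+\alpha'y^2))^{\kappa/2}$ with $0\le\alpha\le\alpha'$. Hence $-\kappa\le y\psi'/\psi\le0$, and Lemma \ref{lem:ray} applies. With $a_Q=a$, the remaining coefficients sum to at most $(\frac9{10}+O(M^{-1/4}))a_Q$.
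\end{proof}

From now on $M$ is fixed.

\section{Proofs}

\subsection{Proofs of Results from Section \ref{sec:intro}}

\subsubsection{Proof of Proposition \ref{prop:local}}

Let $\Lambda_0$ be the smallest power of two that is at least $\max(1,s/2)$. Then $\Lambda_0\le\lambda$. For each dyadic $\Lambda\in[\Lambda_0,\lambda]$ choose $\lceil\Lambda/\sigma\rceil$ equally spaced unit vectors $e$. Give a curvelet of scale $q$ the level $\Lambda=\max(\Lambda_0,\min(2^q,\lambda))$, and attach it to the vector $e$ of that level nearest to its direction. This partitions \emph{all} curvelets into groups $G_{\Lambda,e}$.

We claim that $\chi_{\Lambda,e}\gtrsim1$ on the spectrum of each curvelet in $G_{\Lambda,e}$. If $2^q\le\lambda$, then $|\xi|\le2\Lambda$ and $|\xi\cdot e^\perp|\lesssim\sigma+2^{q/2}\lesssim\sigma$ on this spectrum. If $2^q>\lambda$, then $\Lambda=\lambda$ and $|\xi\cdot e^\perp|\lesssim|\xi|\sigma/\lambda$. The claim follows in both cases. By \eqref{eq:levels}, the numbers $a_Q$ belonging to $\chi_{\Lambda,e}$ are bounded below on $G_{\Lambda,e}$ and on every Gabor block that interacts with it.

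Next, for $\eta\in G_{\Lambda,e}$, \eqref{eq:coh} implies
\[
|\ip{\gamma_\eta}{g_\nu}|\lesssim\Lambda^{-3/4}\min(s,\lambda^{1/2})=K^{-1}(\lambda/\Lambda)^{3/4}.
\]
For $2^q\ge\Lambda_0$ this holds because $2^{-3q/4}\min(s,2^{q/2})$ decreases in $q$. For $2^q<\Lambda_0$ we have $\Lambda_0\asymp s$ and $2^{q/4}/s\lesssim\Lambda_0^{-3/4}$.

Let $\cN_{\Lambda,e}$ be the quantity $\cN$ of Lemma \ref{lem:weighted} for $\chi_{\Lambda,e}$. Expanding one factor $h_\eta$ in the Gabor frame gives
\begin{equation}\label{eq:uncert}
\sum_{\eta\in G_{\Lambda,e}}|h_\eta|^2\le\sum_{\eta\in G_{\Lambda,e}}\sum_\nu|h_\eta|\,|h_\nu|\,|\ip{g_\nu}{\gamma_\eta}|\lesssim\frac{(\lambda/\Lambda)^{3/4}}{Kw}\,\cN_{\Lambda,e}^2 .
\end{equation}

It remains to sum over the groups. Let $e_\iota$ be the central direction of $\Omega_\iota$, and put
\[
\Delta_\iota=\sum_{\eta\notin\cS_1}|u_\eta|+w\sum_{\nu\notin\cS_2}|v_\nu|,
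\]
where both sums run over the indices assigned to $\Omega_\iota$. Inactive coefficients of $u$ and $v$ vanish. On $\Omega_\iota$ we have $|\xi|\asymp\lambda$, and the angle between $\xi$ and $e_\iota$ is at most $\pi\sigma/\lambda$. Hence
\[
\chi_{\Lambda,e}(\xi)\lesssim(\Lambda/\lambda)^\kappa\,k(e,\iota),\qquad k(e,\iota)=\jb{(\Lambda/\sigma)\,e_\iota\cdot e^\perp}^{-\kappa}.
\]
By \eqref{eq:levels} and Lemmas \ref{lem:weighted} and \ref{lem:dominant},
\[
\cN_{\Lambda,e}\lesssim(\Lambda/\lambda)^\kappa\sum_\iota k(e,\iota)\Delta_\iota .
\]
Since $\kappa>1$, we have $\sum_ek(e,\iota)\lesssim1$ and $\sum_\iota k(e,\iota)\lesssim1+J\sigma/\Lambda\lesssim\lambda/\Lambda$. Schur's test gives $\sum_e\cN_{\Lambda,e}^2\lesssim(\Lambda/\lambda)^{2\kappa-1}\sum_\iota\Delta_\iota^2$. Together with \eqref{eq:uncert},
\[
\norm{h}_2^2=\sum_\eta|h_\eta|^2\lesssim\frac1{Kw}\sum_\Lambda(\Lambda/\lambda)^{2\kappa-7/4}\sum_\iota\Delta_\iota^2\lesssim\frac1{Kw}\sum_\iota\Delta_\iota^2 .
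\]
This proves the proposition. \qed

\subsubsection{Proof of Theorem \ref{theo:main}}

Apply Proposition \ref{prop:local} with $u=\cC_j$, $v=\cT_j$, the set $\cS_1$ of Lemma \ref{lem:cartoon}, and $\cS_2=\cS$. Its hypotheses hold by Lemmas \ref{lem:cartoon}, \ref{lem:texture}, and \ref{lem:mu1}. The last assertion is Lemma \ref{lem:mu2}. \qed

\medskip

The same data can also be written as $u=f_j$, $v=0$. Taking the same $\cS_1$ and $\cS_2=\emptyset$, we obtain, for admissible $w$ and whenever $\Phi_1^*\cT_j\in\ell_1$,
\begin{equation}\label{eq:failure}
\norm{T_j}_2\le C_\cC\lambda^{-3/4}+C(Kw)^{-1/2}\norm{\Phi_1^*\cT_j}_{1,2}.
\end{equation}
Here $C$ depends only on the windows. This is the source of our lower bounds for admissible weights.

\subsubsection{Proof of Theorem \ref{theo:lp}}

\emph{Upper bound and sufficiency.} Let $N=\lfloor c_1K/w\rfloor$, and let $\tilde d^*$ be the decreasing rearrangement of the majorant $\tilde d$ from Lemma \ref{lem:texture}. Let $\cS$ consist of the active indices among the $N$ largest entries of $\tilde d$. Then
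\[
\norm{1_{\cS^c}\Phi_2^*\cT_j}_{1,2}\le\sum_{k>N}\tilde d_k^*\lesssim N^{1-1/p}\Big(\sum_{k>N/2}(\tilde d_k^*)^p\Big)^{1/p}.
\]
Theorem \ref{theo:main} now gives the upper bound in (i). For a fixed $d\in\ell_p$ the last factor tends to zero, since $\tilde d$ does not depend on $j$. So $E_j\lesssim\lambda^{-3/4}+o((K/w)^{1/2-1/p})$, which gives sufficiency in (ii).

\emph{Lower bound.} For $t\in[0,1]$ put $r_1=s^{1-t}\lambda^t$ and $r_2=s^{1-t}\lambda^{t/2}$, so that $r_2\le r_1\le\lambda$ and $r_1\ge s$. Define
\[
\hat U(\xi)=\phi\big((\xi_1-\lambda)/r_1,\ \xi_2/r_2\big),
\]
where $\phi\in C_c^\infty$ is fixed and nonzero. Since $W(1)=1$, we can take its support so small that $W(|\xi|/\lambda)\ge1/2$ wherever $\hat U\ne0$. Let $d=\Phi_2^*U$. Then $d$ is supported on active indices, $\cT_s=U$, and $\norm{\cT_j}_2\asymp(r_1r_2)^{1/2}$.

The ratio in Lemma \ref{lem:interaction}(ii) equals $r_1r_2/s^2$ if $s\le\lambda^{1/2}$, and $r_1/r_2$ otherwise. In both cases it is $K^{2t}$, so
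\begin{equation}\label{eq:packet1}
\norm{d}_p\lesssim K^{2t(1/p-1/2)}\norm{\cT_j}_2 .
\end{equation}
The support of $\hat U$ meets $O(\max(1,r_2\lambda^{-1/2}))$ curvelet blocks. Their directions make an angle $O(r_2/\lambda+\lambda^{-1/2})=O(r_2/r_1)$ with the first axis. So $\hat\cT_j$ is an $r_1\times r_2$ bump with respect to each of these directions. Lemma \ref{lem:interaction}(iii) gives
\begin{equation}\label{eq:packet2}
\norm{\Phi_1^*\cT_j}_1\lesssim\lambda^{3/4}\max(1,r_2\lambda^{-1/2})=K^{1-t}(r_1r_2)^{1/2}\lesssim K^{1-t}\norm{\cT_j}_2 .
\end{equation}

Choose $t$ by $K^{2t}=C_0K/w$ with a large constant $C_0$. This is possible for large $j$ because $Kw\ge\lambda^\eps$. Then $(Kw)^{-1/2}K^{1-t}=C_0^{-1/2}$. By \eqref{eq:failure}, \eqref{eq:packet1}, and \eqref{eq:packet2}, every scalar multiple of this texture satisfies
\begin{equation}\label{eq:packet3}
E_j\ge\tfrac12\norm{\cT_j}_2-C_\cC\lambda^{-3/4},\qquad\norm{d}_p\lesssim(K/w)^{1/p-1/2}\norm{\cT_j}_2 .
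\end{equation}
Scaling to $\norm{d}_p=D$ completes (i).

\emph{Necessity.} Suppose the lower limit in (ii) is zero. Let $d^{(j)}$ be the sequence just constructed, scaled so that $\norm{\cT_j}_2=2^{-j/2}$. By \eqref{eq:packet3}, $\norm{d^{(j)}}_p\to0$ along a subsequence. Active indices at scale $j$ satisfy $|n|\asymp2^j/s_j\to\infty$. We can therefore thin the subsequence so that the active index sets are disjoint and $\sum\norm{d^{(j)}}_p^p<\infty$. Then $d=\sum d^{(j)}$ lies in $\ell_p$. At a scale $j$ of the subsequence only $d^{(j)}$ contributes to $\cT_j$, so separation fails by \eqref{eq:packet3}.

Finally, for $w=1$ and $s_j\ge2^{j/2}$ the condition in (ii) reads $\frac14(\frac1p-\frac12)\ge\frac12$, that is, $p\le2/5$. \qed

\subsubsection{Proof of Theorem \ref{theo:power}}

For large $j$ we have $\lambda^{1/2}\le s\le\lambda/100$, so $K=\lambda^{1/4}$. Put
\[
R=\lambda/s=c^{-1}\lambda^{1/(2+2\delta)},\qquad\rho=\frac K{wR}=c\,\lambda^{\beta-\beta_\delta}.
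\]
There are $J\asymp R$ sectors. Each is assigned $O(R)$ Gabor blocks, all with $|n|\asymp R$, and $O(\lambda^{1/2}/R)$ curvelet blocks. If $\beta<1/4$, the weight is admissible with $\eps=1/4-\beta$.

(i) By Lemma \ref{lem:texture}, $|\ip{\cT_j}{g_{m,n}}|\lesssim\jb{m}^{-2-\delta}R^{-2-\delta}$. Here $\rho\to\infty$. Let $\cS$ consist of the active indices with $|m|\le c_2\rho^{1/2}$. If $c_2$ is small, each sector holds at most $c_1\rho R=c_1K/w$ of them. The tail in each sector is $O(R^{-1-\delta}\rho^{-\delta/2})$. Theorem \ref{theo:main} gives
\[
E_j\lesssim(Kw)^{-1/2}\lambda^{-3/4}+(\rho R)^{-1/2}R^{1/2}R^{-1-\delta}\rho^{-\delta/2}.
\]
Since $R^{-1-\delta}=c^{1+\delta}\lambda^{-1/2}$, this is the claim.

(ii) Constants in this part do not depend on $c$. Let $d_{m,n}=\alpha_m\jb{n}^{-2-\delta}$, where $\alpha_m=\jb{m}^{-2-\delta}$ for $m\ne0$ and $\alpha_0=2\sum_{m\ne0}\alpha_m$. Then
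\[
\hat\cT_s(s\zeta)=(4\pi s)^{-1}\Big(\sum_m\alpha_me^{-im\cdot\zeta/2}\Big)\Psi(\zeta),\qquad\Psi(\zeta)=\sum_n\jb{n}^{-2-\delta}\hat g(\zeta-n).
\]
The sum over $m$ has modulus $\asymp1$. Since $|\hat g(0)|=1$ and $\hat g$ vanishes at all other lattice points, $|\Psi(\zeta)|\gtrsim\jb{\zeta}^{-2-\delta}$ on discs of a fixed radius around the lattice points. The reverse inequality holds everywhere. Hence $\norm{\cT_j}_2\asymp R^{-1-\delta}$.

By Poisson summation,
\[
\Psi(\zeta)=\sum_{k\in\ZZ^2}e^{2\pi ik\cdot\zeta}\Psi_k(\zeta),\qquad\Psi_k(\zeta)=\int\jb{\zeta-y}^{-2-\delta}\hat g(y)e^{-2\pi ik\cdot y}dy .
\]
Derivatives of order $r$ of $\Psi_k$ are $O(\jb{k}^{-3}\jb{\zeta}^{-2-\delta-r})$. So $\hat\cT_j$ is a combination of modulated $\lambda\times\lambda$ bumps whose coefficients have absolute sum $O(s^{-1}R^{-2-\delta})$. By Lemma \ref{lem:interaction}(iii),
\[
\norm{\Phi_1^*\cT_j}_{1,2}\lesssim R^{1/2}\cdot\frac{\lambda^{1/2}}R\cdot\lambda^{3/4}s^{-1}R^{-2-\delta}\asymp KR^{-1/2}\norm{\cT_j}_2 .
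\]
Now \eqref{eq:failure} gives $\norm{T_j}_2\le C_\cC\lambda^{-3/4}+C\rho^{1/2}\norm{\cT_j}_2$. If $\beta<\beta_\delta$, then $\rho\to0$. If $\beta=\beta_\delta$, then $\rho=c$, and $E_j\ge\frac12\norm{\cT_j}_2$ for small $c$ and large $j$.

(iii) Let $\cS_2$ be the set of all active Gabor indices. By Lemma \ref{lem:mu2}, $w\mu_c(\cS_2)\lesssim\lambda^{1/4-\beta}\to0$. By Lemma \ref{lem:cartoon} and \eqref{eq:cohband},
\begin{equation}\label{eq:cartoongabor}
\norm{\Phi_2^*\cC_j}_1\lesssim K\norm{\Phi_1^*\cC_j}_1\lesssim K\lambda^{-1/4},
\end{equation}
so $\Phi_2^*f_j\in\ell_1$. Proposition \ref{prop:local} with $u=0$, $v=f_j$, and $\cS_1=\emptyset$ gives $C_j=0$. \qed

\subsubsection{Proof of Theorem \ref{theo:soft}}

(i) By Lemma \ref{lem:energy} we can choose $c_\cC$ with $\norm{\Phi_2^*\cC_j}_\infty\le c_\cC/\lambda$. Let $\Theta=c/\lambda$. For $|y|\le\Theta$ we have $|\mathrm{soft}_\Theta(x+y)|\le|x|$ and $|\mathrm{soft}_\Theta(x+y)-x|\le2\Theta$. Therefore $|\mathrm{soft}_\Theta(x+y)-x|\le2\min(|x|,\Theta)$. Synthesis in a Parseval frame is a contraction, so Lemma \ref{lem:texture} gives
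\[
E_j^2\le4\sum_\nu\min(\tilde d_\nu,\Theta)^2\le4\Theta\sum_\nu\min(\tilde d_\nu,\Theta).
\]
As $\tilde d\in\ell_1$ does not depend on $j$, the last sum tends to zero by dominated convergence. Thus $E_j^2=o(2^{-j})$.

(ii) Put $d^{(j)}_\nu=\ip{\cC}{g_\nu}$ for $\nu$ active at scale $j$, and $d^{(j)}_\nu=0$ otherwise. Since $F_j$ annihilates the inactive elements, the corresponding texture satisfies $\cT_j=\cC_j$.

For large $j$ and active $\nu$ we have $d^{(j)}_\nu=\sum_{|q-j|\le3}\ip{F_q\cC_q}{g_\nu}$. Apply Lemma \ref{lem:texture} at scale $q$ to the coefficients $\Phi_2^*\cC_q$. By Lemma \ref{lem:energy} and \eqref{eq:cartoongabor}, this gives $\norm{d^{(j)}}_\infty\lesssim2^{-j}$ and $\norm{d^{(j)}}_1\lesssim1$. Hence $\norm{d^{(j)}}_p^p\lesssim2^{-(p-1)j}$. Summing $d^{(j)}$ over a subsequence with disjoint active index sets gives the required $d\in\ell_p$.

Along this subsequence the two pairs produce the same data $f_j$. By Lemma \ref{lem:energy}, their cartoon parts differ in norm by $\norm{\cC_j}_2\gtrsim2^{-j/2}$. \qed

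\end{document}
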